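\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{crllry}[thrm]{Corollary}
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem*{qstn}{Question}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bS}{\mathbf{S}}

\begin{document}
\title{The limit of the sieve for almost-prime $k$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11N05, 11N35, 11N36}
\begin{abstract}
Weighted sieves show that a product of $k$ admissible linear functions infinitely often has at most $(1+o(1))k\log k$ prime factors. We determine what sieve information can prove about this problem for large $k$. Given level of distribution $N^\theta$ with $1\le\theta=o(k)$, together with the complete joint distribution of any $\ell$ of the $k$ values, the best bound that can be deduced is $(k-\ell+o(k))\log(k/\theta)$. More precisely, for $\ell\le k/\log^6(k/\theta)$ we identify every way in which a sieve can thin out the prime factors of the product. The possibilities form a ball in the Hellinger metric, and Selberg weights attain all of them. For $\theta=1$ they are attained unconditionally by every admissible $k$-tuple.
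\end{abstract}
\maketitle

\section{Introduction}
Let $L_i(n)=a_in+b_i$ ($1\le i\le k$) be distinct integer linear functions with $a_i>0$. Suppose they are \emph{admissible}, so that no prime divides
\[
\Pi(n)=L_1(n)\cdots L_k(n)
\]
for every $n$. The prime $k$-tuples conjecture predicts that $\Pi(n)$ infinitely often has exactly $k$ prime factors. Sieve methods give a bound $r_k$ in place of $k$.

For small $k$ this bound has been lowered many times, in particular by Maynard \cite{Maynard,Maynard3} and Lewulis \cite{Lewulis}. For large $k$ the bound $k\log k+O(k)$ goes back to Miech \cite{Miech} and to Halberstam and Richert \cite[Chapter 10]{HR}. Maynard points out that his weights affect only the lower order terms. Ramar\'e \cite{Ramare} found the same main term for the number of prime factors that Selberg's weights produce.\footnote{A bound asymptotic to $\frac12k\log k$ was announced in the preprint \cite{Franze}, but the later papers \cite{Maynard,Maynard3} record $k\log k$ as the best known. We make no use of that announcement. Theorem \ref{thrm:Count} excludes such a bound in the framework studied here.}

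The parity problem does not explain this, since it accounts for only a bounded number of extra prime factors per function.
\begin{qstn}
Can some other sieve improve on $k\log k$? If not, how much more information would be needed, and which restrictions on the prime factors of $\Pi(n)$ can a sieve impose?
\end{qstn}
We do not improve the bound $k\log k$. We show that sieve information cannot improve it, even when supplemented by very strong conjectures, and we answer the second part of the question asymptotically.

The closest earlier work is that of Selberg \cite{Selberg} and Brady \cite{Brady}. They treated the removal of all small primes in large dimension as a linear program, and obtained limitations of the right order of magnitude. When all the primes have the same size, such questions become questions about bits with limited independence. These were studied by Benjamini, Gurel-Gurevich and Peled \cite{BGP}, Bun and Steinke \cite{BS} and Bazzi \cite{Bazzi}. For the detection of primes in a single sequence, Ford and Maynard \cite{FM} developed a theory of optimal sieves and matching examples.

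\section{Statement of Results}
We first specify the information that a sieve may use. Let $N$ be a large integer, let $\theta\ge1$, and put
\[
D=N^\theta,\qquad K=k/\theta,\qquad \mathcal M=\{N+1,\dots,2N\}^k.
\]
We call a weight $W:\mathcal M\to[0,\infty)$ \emph{$(D,\ell)$-equidistributed} if
\begin{equation}\label{eq:Equi}
\Big|\sum_{\substack{\m\in\mathcal M\\ m_i\equiv c_i\ (d_i)\ \forall i}}(W(\m)-1)\Big|\le N^{-1/5}\sum_{\substack{\m\in\mathcal M\\ m_i\equiv c_i\ (d_i)\ \forall i}}1
\end{equation}
whenever $\prod_{i\notin I}d_i\le D$ for some set $I$ of at most $\ell$ indices.

The case $\theta=1$, $\ell=0$ corresponds to the classical information about $\Pi(n)$. The modulus $d_i=N$ determines $m_i$. So in general \eqref{eq:Equi} gives the entire joint distribution of any $\ell$ coordinates, subject to congruence conditions of total modulus $D$ on the others. Thus $\ell=1$ already provides information of Elliott--Halberstam type, both for primes and for numbers with any given number of prime factors. Larger $\ell$ provides the analogous form of the Hardy--Littlewood conjecture for all subtuples of length $\ell$.

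Let $r(k,\theta,\ell)$ be the least $r$ such that, for all large $N$, every $(D,\ell)$-equidistributed weight is positive at some $\m$ with
\[
\omega(m_1)+\dots+\omega(m_k)\le r.
\]
This is the best bound that can be deduced from \eqref{eq:Equi}, whatever sieve weights are used.

\begin{thrm}\label{thrm:Count}
Let $K=k/\theta$ exceed a suitable absolute constant. Then for every integer $0\le\ell\le k$,
\[
r(k,\theta,\ell)=(k-\ell)\log K+O\big(k(\log K)^{2/3}\big).
\]
If $\ell\le k/\log^6K$, then $r(k,\theta,\ell)=k\log K+O(k)$.
\end{thrm}

Table \ref{Table} lists some cases, with $0<\delta<1$ fixed. To leading order, the prime $\ell$-tuples conjecture makes $\ell$ of the values prime and does nothing for the others.
\begin{table}[h]
\caption{The best bound deducible by a sieve}\label{Table}
\begin{tabular}{|c|c|c|}
\hline
Level $D$ & Subtuple length $\ell$ & Asymptotic value of $r$\\
\hline
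$N$ & $0$ & $k\log k$\\
$N^{k^{o(1)}}$ & $o(k)$ & $k\log k$\\
$N^{k^\delta}$ & $o(k)$ & $(1-\delta)k\log k$\\
$N^{k^{o(1)}}$ & $\lfloor\delta k\rfloor$ & $(1-\delta)k\log k$\\
\hline
\end{tabular}
\end{table}

Our other two theorems describe the prime factors of each size. Put $\tau(p)=k\log p/\log D$ and
\[
\omega(\m;\alpha,\beta)=\#\{(i,p):\ p\mid m_i,\ \alpha<\tau(p)\le\beta\}.
\]
The average of this count is about $k\int_\alpha^\beta d\tau/\tau$. A \emph{profile} is a piecewise continuous function $x:(0,\infty)\to[0,1]$. It represents the proportion of the prime factors of each size which remain after sieving. Its \emph{cost} is
\begin{equation}
\cE(x)=2\int_0^\infty\big(1-\sqrt{x(\tau)}\big)^2\,d\tau .
\end{equation}
A single weight prevents every sieve from going beyond the profiles of cost at most $1$.

\begin{thrm}\label{thrm:Limit}
Let $K$ exceed a suitable absolute constant, and let $N$ be large in terms of $k$ and $\theta$. There is a $(D,k/\log^6K)$-equidistributed weight $W\le2$ with the following property. For every $\m$ with $W(\m)>0$ there is a profile $x$ with $\cE(x)\le1$ such that
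\[
\frac{\omega(\m;\alpha,\beta)}{k}\ge\int_\alpha^\beta x(\tau)\frac{d\tau}\tau-O\bigg(\frac1{\sqrt{\log K}}+\Big(\frac\beta K\Big)^{1/4}\bigg)\qquad(0\le\alpha<\beta\le K).
\]
\end{thrm}

Conversely, every such profile is attained.

\begin{thrm}\label{thrm:Attain}
Let $0<\epsilon\le1$ and $\eta=\epsilon/2000$. Let $K\ge K_0(\epsilon)$, let $x$ be a profile with $\cE(x)\le1$, and let $N$ be sufficiently large. Consider the condition
\begin{equation}\label{eq:Attain}
\bigg|\frac{\omega(\m;\alpha,\beta)}k-\int_\alpha^\beta x(\tau)\frac{d\tau}\tau\bigg|\le\epsilon\qquad(\eta\le\alpha<\beta\le\eta K).
\end{equation}
\begin{enumerate}
\item[(i)] Every $(D,0)$-equidistributed weight is positive at some $\m$ which satisfies \eqref{eq:Attain} and $\omega(\m;0,\eta)\le\epsilon k$.
\item[(ii)] Let $\theta=1$ and fix an admissible $k$-tuple. Then for $\gg N/(\log N)^k$ integers $n\in(N,2N]$, the vector $\m=(L_1(n),\dots,L_k(n))$ satisfies \eqref{eq:Attain} and $\omega(\m;0,\eta)=0$. The implied constant may depend on the tuple and on $\epsilon$.
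\end{enumerate}
\end{thrm}

Theorem \ref{thrm:Attain} is proved with Selberg weights. So in large dimension these weights are asymptotically optimal for every problem which asks for few prime factors of the product in prescribed ranges of $\tau$. Each such problem reduces to a convex minimisation. Here is an example.

\begin{crllry}\label{crllry}
Fix $\beta\ge1/2$ and let $K\to\infty$ with $\ell\le k/\log^6K$. The best bound that \eqref{eq:Equi} guarantees for the least value of $\omega(\m;0,\beta)$ on the support of $W$ is
\[
\Big(\log(2\beta)-1+\frac1{2\beta}+o(1)\Big)k.
\]
\end{crllry}

Like Selberg's parity example, our lower bounds concern what can be deduced from the stated information. They say nothing about the true values of $\Pi(n)$. In \eqref{eq:Equi} the $k$ values are modelled by independent integers. The weights we construct depend only on primes exceeding a fixed power of $N$, and at such primes an admissible tuple has asymptotically the same local densities as this model. We do not exclude an argument which uses the additive relations among the $L_i(n)$ in some other way.

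\section{Key Ideas}
Suppose that we want a weight $\lambda^2$ under which a prime $p$ divides $\Pi(n)$ with probability $xk/p$ instead of $k/p$. Ideally $\lambda$ would be the square root of the ratio of the two distributions. In its orthogonal expansion, $p$ carries mass about $(1-\sqrt x)^2k/p$. Summing against $\log p$, we find that this ideal $\lambda$ is essentially a divisor sum of length $D^{\cE(x)/2}$. This leads to Theorem \ref{thrm:Attain}.

The converse is the main difficulty, because a general sieve weight need not be built from squares. We use duality, as in \cite{Selberg,BGP,Bazzi}. It suffices to show that every \emph{signed} divisor sum of level $D$, once symmetrised, has most of its $L^1$ norm on tuples of cost at most $1+o(1)$. This is a restricted range inequality of the kind used in weighted approximation \cite{MS}. One-variable inequalities of this kind were applied to limited independence in \cite{BS}. We need a sharp version in many discrete variables.

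We obtain it by complex interpolation, in the manner of Stein \cite{Stein}. A multiplicative test function is placed in an analytic family which is bounded by $1$ on the imaginary axis. The family is chosen so that each factor has bounded \emph{mean} throughout the right half-plane. Its correlation with a divisor sum of level $D$ then grows no faster than $D^{\Re z}$, and the maximum principle applies. Finding the family is a two-point Schwarz--Pick problem, whose solution reproduces the cost $\cE$.

Finally, the prime factors of an integer of size $N$ are not independent, and the duality argument cannot tolerate the errors in the fundamental lemma. We therefore detect a prime factor in a given range by a Chebyshev polynomial, a device used by Linial and Nisan \cite{LN}. The resulting bits are independent up to a power-saving error.

\section{Initial Considerations}
Implied constants are absolute unless indicated, and $K$ is assumed to be large. In the proofs, $o(1)$ refers to $N\to\infty$ with all other parameters fixed. Small changes in cost are harmless.

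\begin{lmm}\label{lmm:Adjust}
Let $0<s\le1/4$ and $\cE(x)\le1+s$. There is a profile $x'$, equal to $x$ on $(0,1/4]$, with $\cE(x')\le1-s$ and $\int_0^\infty|x'-x|\,d\tau/\tau\le16s$.
\end{lmm}
\begin{proof}
For $\tau>1/4$ put $1-\sqrt{x'}=(1-4s)(1-\sqrt x)$. The range $(0,1/4]$ contributes some $E_1\le1/2$ to the cost, so
\[
\cE(x')\le E_1+(1-4s)(1+s-E_1)\le1-s.
\]
Also $|x'-x|\le8s(1-\sqrt x)$, and $\int_{1/4}^\infty(1-\sqrt x)\,d\tau/\tau\le2$ by Cauchy--Schwarz.
\end{proof}

We divide the primes into ranges. Put $T=(\log K)^2$ and $u_0=10^{-8}$, and define
\[
\delta_j=\max(u_{j-1}^{1/4},1/T),\qquad u_j=u_{j-1}e^{-\delta_j},\qquad \tau_j=Ku_j.
\]
Let $J$ be the least index with $\tau_J\le1/T$. For $1\le j\le J$ let $\mathcal Q_j$ be the set of primes in $(N^{u_j},N^{u_{j-1}}]$, that is, those with $\tau_j<\tau(p)\le\tau_{j-1}$. We have
\begin{equation}\label{eq:Telescope}
u_{j-1}^{1/2}\le\delta_ju_{j-1}^{1/4}\le5\big(u_{j-1}^{1/4}-u_j^{1/4}\big).
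\end{equation}
From this and the definitions,
\begin{equation}\label{eq:Ranges}
\sum_{j\le J}\delta_j\ll\log K,\qquad J\ll\log^3K,\qquad \sum_{\tau_{j-1}\le\beta}\delta_j^2\ll\Big(\frac\beta K\Big)^{1/4}+\frac1{\log K}.
\end{equation}

We compare the integers with the following model. Let $X=(X_{ij})$, for $1\le i\le k$ and $1\le j\le J$, be independent variables in $\{0,1\}$ with $\E X_{ij}=g_j\in(0,1/2]$. We write $X_i$ for the $i$th row, and $\bS=(S_1,\dots,S_J)$ for the vector of column sums. Each variable in column $j$ is given a \emph{length} $t_j>0$. Let $\cP_L$ be the real span of the monomials whose variables have total length at most $L$. For a possible value $\n$ of $\bS$ we put
\begin{equation}\label{eq:Discrete}
\gamma_j=\max\Big(0,1-\sqrt{\frac{n_j}{kg_j}}\Big),\qquad E(\n)=2k\sum_jg_jt_j\gamma_j^2,\qquad V=k\sum_jg_jt_j^2.
\end{equation}
We say that $R:\{0,1\}^{kJ}\to[0,2]$ \emph{preserves} $\cP_L$ if $\E[RF]=\E F$ for all $F\in\cP_L$.

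\section{Proof of Theorems}
We deduce the theorems from three propositions, which are proved in later sections. The first holds for arbitrary values of $k$, $J$, $g_j$ and $t_j$ in the model.

\begin{prpstn}\label{prpstn:Delete}
Let $L\ge0$.
\begin{enumerate}
\item[(i)] Some $R$ preserves $\cP_L$ and vanishes unless $E(\bS)\le L+4\sqrt{VJ\log(k+1)}$.
\item[(ii)] If $J=1$, $t_1=1$ and $g_1\le1/4$, then some $R$ preserves $\cP_L$ and vanishes unless $S_1\le L+8g_1k+12$.
\end{enumerate}
\end{prpstn}

\begin{prpstn}\label{prpstn:Bits}
For large $N$ there are numbers $g_j\in[\delta_j-2\delta_j^2,2\delta_j]$, and functions $H_v(m)\ge0$ for $v\in\{0,1\}^J$ and $N<m\le2N$, with the following properties. Write $P(v)=\prod_jg_j^{v_j}(1-g_j)^{1-v_j}$.
\begin{enumerate}
\item[(i)] We have $\sum_vH_v(m)=1$. If $H_v(m)>0$ and $v_j=1$, then $m$ has a prime factor in $\mathcal Q_j$.
\item[(ii)] For each class $c\pmod d$ which meets $(N,2N]$, the mean of $H_v$ over that part of the class is
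\[
P(v)F_{d,c}(v)+O_K(N^{-1/4}),
\]
where $\sum_vP(v)F_{d,c}(v)=1$. If $d\le N^{1/2}$, then $F_{d,c}$ depends only on those $v_j$ for which $d$ has a prime factor in $\mathcal Q_j$.
\end{enumerate}
\end{prpstn}

\begin{prpstn}\label{prpstn:Selberg}
Let $\kappa\ge2$. Fix independent variables $X_s\in\{0,1\}$ with means $g_s\in(0,1)$, each attached to a prime $p_s$, with finitely many for each prime. Suppose that $\sum_{p_s=p}g_s=\kappa/p$ for all large $p$. Let $0<\eta<1/100$, and let $x$ be a profile which vanishes on $(0,\eta]$ and has $\cE(x)\le1-16\eta$.

Let $\Delta$ be sufficiently large, and put $\tau_s=\kappa\log p_s/\log\Delta$. Then there is a real polynomial $\lambda=\sum_U\lambda_U\prod_{s\in U}X_s$, supported on sets $U$ with $\prod_{s\in U}p_s\le\Delta^{1/2-2\eta}$, such that $\E\lambda^2=1$ and
\begin{gather}
\E\Big[\lambda^2\sum_{\tau_s\le\eta}X_s\Big]\ll_\eta\frac1\kappa,\label{eq:Small}\\
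\E\Big[\lambda^2\Big(\sum_{\eta<\tau_s\le\beta}X_s-\kappa\int_\eta^\beta x\frac{d\tau}\tau\Big)^2\Big]\ll_\eta\kappa\log\kappa\qquad(\eta\le\beta\le\kappa).\label{eq:Variance}
\end{gather}
Moreover $|\lambda_U|\le C(\log\Delta)^{\kappa/2}$, with $C$ independent of $\Delta$ and $U$.
\end{prpstn}

\subsection*{From bits to integers}
Take the $g_j$ from Proposition \ref{prpstn:Bits}. Given $R:\{0,1\}^{kJ}\to[0,2]$, define
\begin{equation}\label{eq:W}
W(\m)=\sum_{X\in\{0,1\}^{kJ}}R(X)\prod_{i=1}^kH_{X_i}(m_i).
\end{equation}
Then $0\le W\le2$. If $W(\m)>0$, there is an $X$ with $R(X)>0$ such that
\begin{equation}\label{eq:Witness}
m_i\text{ has a prime factor in }\mathcal Q_j\text{ whenever }X_{ij}=1.
\end{equation}
The mean of $W$ over a non-empty class in \eqref{eq:Equi} is
\begin{equation}\label{eq:Transfer}
\E[RF]+O_{k,\theta}(N^{-1/4}),\qquad\text{where }F=\prod_iF_{d_i,c_i}(X_i)\text{ and }\E F=1.
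\end{equation}
So $W$ is $(D,\ell)$-equidistributed for large $N$ if $\E[RF]=\E F$ for all these $F$. We call $i$ \emph{exceptional} if $i\in I$ or $d_i>N^{1/2}$. There are at most $\ell+2\theta$ exceptional indices.

\subsection*{Proof of Theorem \ref{thrm:Limit}}
Let $\ell=k/\log^6K$ and choose $t_j=\min(\tau_j,T)/k$. Then $t_j\le\log p/\log D$ for $p\in\mathcal Q_j$. If $i$ is not exceptional, the variables in the $i$th factor of $F$ therefore have total length at most $\log d_i/\log D$. A whole row has length at most $JT/k$. By \eqref{eq:Ranges} it follows that $F\in\cP_L$, where
\[
L=1+(\ell+2\theta)JT/k=1+O(1/\log K).
\]
We take $R$ from Proposition \ref{prpstn:Delete}(i), so that $W$ is $(D,\ell)$-equidistributed. Since $V\ll(\log K)^5/k$ and $k\ge K$, we have $VJ\log(k+1)\ll(\log K)^9/K$.

Suppose that $W(\m)>0$. Take $X$ as in \eqref{eq:Witness}, with column sums $\n$. Then
\begin{equation}\label{eq:EBound}
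E(\n)=2\sum_jg_j\min(\tau_j,T)\gamma_j^2\le1+O(1/\log K).
\end{equation}
Define $x=0$ on $(0,\tau_J]$, and $x=(1-\gamma_j)^2$ on $(\tau_j,\tau_{j-1}]$ when $\tau_j\le T$. Put $x=1$ elsewhere. If $\tau_j\le T$ then $\delta_j=1/T$, and so $\tau_{j-1}-\tau_j\le(1+O(1/T))g_j\tau_j$. Hence
\[
\cE(x)\le2\tau_J+(1+O(1/T))E(\n)\le1+O(1/\log K).
\]
For the remaining ranges, \eqref{eq:EBound} and Cauchy--Schwarz give
\begin{equation}\label{eq:Tail}
\sum_{\tau_j>T}g_j\gamma_j\ll\Big(\frac1T\sum_jg_j\Big)^{1/2}\ll\frac1{\sqrt{\log K}}.
\end{equation}
By \eqref{eq:Witness}, for every $j$ we have
\[
\frac{\omega(\m;\tau_j,\tau_{j-1})}k\ge\frac{n_j}k\ge g_j(1-\gamma_j)^2\ge\int_{\tau_j}^{\tau_{j-1}}x\frac{d\tau}\tau-2\delta_j^2-2g_j\gamma_j\mathbf 1_{\tau_j>T}.
\]
We sum this over the ranges contained in $(\alpha,\beta]$, bounding the errors by \eqref{eq:Ranges} and \eqref{eq:Tail}.

It remains to bound the integral over the rest of $(\alpha,\beta]$. Below $\tau_J$ we have $x=0$. There are at most two incomplete ranges, each contributing $O((\beta/K)^{1/4}+1/T)$. The part above $\tau_0$ contributes at most $\log(1/u_0)$, and is empty unless $\beta/K>u_0$. All these amounts are acceptable. Finally, Lemma \ref{lmm:Adjust} reduces the cost to at most $1$, with a further error $O(1/\log K)$. \qed

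\subsection*{Proof of Theorem \ref{thrm:Attain}}
Setting $x=0$ on $(0,\eta]$ raises the cost by at most $2\eta$. We then apply Lemma \ref{lmm:Adjust} with $s=16\eta$, which changes the integrals in \eqref{eq:Attain} by less than $\epsilon/4$. So we may assume that $x$ is as in Proposition \ref{prpstn:Selberg}, provided that we prove \eqref{eq:Attain} with $\epsilon/2$ in place of $\epsilon$.

Choose $O_\epsilon(\log K)$ points $\beta_h$, running from $\eta$ to $\eta K$, with consecutive ratios at most $e^{\epsilon/8}$. Put
\[
Z_0=\omega(\m;0,\eta),\qquad Z(\beta)=\omega(\m;\eta,\beta)-k\int_\eta^\beta x\frac{d\tau}\tau,\qquad Z_*=\sum_h\Big(\frac{8Z(\beta_h)}{\epsilon k}\Big)^2.
\]
If $Z_*<1$, then by monotonicity $|Z(\beta)|\le\epsilon k/4$ throughout $[\eta,\eta K]$, which is enough. Both $Z_0$ and $Z_*$ are polynomials of degree at most two in divisibility conditions by primes $p\le N^\eta$.

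For (ii), let $g_p$ be the proportion of classes modulo $p$ on which $\Pi$ vanishes, and omit the primes with $g_p=0$. We apply Proposition \ref{prpstn:Selberg} with $\kappa=k$ and $\Delta=N$, where $X_p$ models the condition $p\mid\Pi(n)$. A sufficiently large prime divides at most one $L_i(n)$, so $Z_*$ is a polynomial in the $X_p$. Put
\[
\Phi=1-\sum_{\tau(p)\le\eta}X_p-Z_*.
\]
By \eqref{eq:Small} and \eqref{eq:Variance}, we have $\E[\lambda^2\Phi]\ge1-O_\epsilon(\log^2k/k)\ge1/2$.

For square-free $d$, the number of $n\in(N,2N]$ with $d\mid\Pi(n)$ is $N\prod_{p\mid d}g_p+O(k^{\omega(d)})$. The divisor sum $\lambda^2\Phi$ has length at most $N^{1-2\eta}$ and coefficients of size at most $N^{o(1)}$. Thus
\[
\sum_{N<n\le2N}\lambda^2\Phi\ge N/2-N^{1-2\eta+o(1)}.
\]
Every $n$ with $\Phi>0$ has the required properties. For such $n$ the product $\Pi(n)$ has $O_{k,\epsilon}(1)$ prime factors, so $\lambda^2\Phi\ll(\log N)^k$. This proves (ii).

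For (i), split the indices $1,\dots,k$ into blocks with sizes in $[K/5,K/2]$. To a block of size $\kappa$ we apply Proposition \ref{prpstn:Selberg} with $\Delta=D^{\kappa/k}\le N^{1/2}$. The variables now model the conditions $p\mid m_i$ and have mean $1/p$. Let $\nu$ be the product of the weights $\lambda^2$ over the blocks. The blocks are independent in the model, so Minkowski's inequality gives
\[
\E\nu=1,\qquad \E[\nu Z_0]\ll_\epsilon\frac k{K^2},\qquad \E[\nu Z(\beta_h)^2]\ll_\epsilon\frac{k^2\log K}K.
\]
Hence $\Phi=1-Z_0/(\epsilon k)-Z_*$ satisfies $\E[\nu\Phi]\ge1/2$.

The function $\nu\Phi$ is a combination of conditions $d_i\mid m_i$ ($1\le i\le k$), with $\prod d_i\le D$, each $d_i\le N^{2/3}$, and coefficients of size at most $N^{o(1)}$. By \eqref{eq:Equi}, each condition has $W$-mass $(1+O_k(N^{-1/5}))N^k/\prod d_i$. Therefore $\sum_\m W\nu\Phi\ge(1/2-o(1))N^k$, and $\Phi>0$ somewhere on the support of $W$. \qed

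\subsection*{Proof of Corollary \ref{crllry}}
For $h\ge0$, minimising a quadratic in $\sqrt x$ gives
\[
\frac x\tau+2h(1-\sqrt x)^2\ge\frac{2h}{1+2h\tau},
\]
with equality when $\sqrt x=2h\tau/(1+2h\tau)$. Take $h=1-1/(2\beta)$ and integrate over $(0,\beta]$. We find that
\begin{equation}\label{eq:Minimum}
\int_0^\beta x\frac{d\tau}\tau\ge\log(2\beta)-1+\frac1{2\beta}\qquad\text{whenever }\cE(x)\le1.
\end{equation}
The extremal profile, extended by $1$ beyond $\beta$, has cost exactly $1$ and gives equality. The result now follows from Theorems \ref{thrm:Limit} and \ref{thrm:Attain}. \qed

\subsection*{Proof of Theorem \ref{thrm:Count}}
For the upper bounds, apply Theorem \ref{thrm:Attain}(i) with $x\equiv1$ and $\epsilon=1$. Each $m_i$ has $O(1)$ prime factors above $N^\eta$, so $r(k,\theta,0)\le k\log K+O(k)$.

For general $\ell$ put $k'=\max(k-\ell,\lceil K_0(1)\theta\rceil)$, and fix $k-k'$ of the coordinates to equal a prime in $(N,2N]$. A $(D,\ell)$-equidistributed weight restricts to a $(D,0)$-equidistributed weight on the other $k'$ coordinates. Hence
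\[
r(k,\theta,\ell)\le k'\log(k'/\theta)+O(k)\le(k-\ell)\log K+O(k).
\]

If $\ell\le k/\log^6K$, then Theorem \ref{thrm:Limit} and \eqref{eq:Minimum} with $\beta=K$ give $r(k,\theta,\ell)\ge k\log K-O(k)$.

For the lower bound with general $\ell$, let $Y_i$ be the indicator of the event
\[
\sum_{j:\,\tau_j>T}X_{ij}<\log K-(\log K)^{2/3}.
\]
By \eqref{eq:Ranges}, the sum on the left has mean at least $\log K-O(\log\log K)$ and variance $O(\log K)$. So the $Y_i$ are independent with a common mean $g$, where $0<g\ll(\log K)^{-1/3}$. We apply Proposition \ref{prpstn:Delete}(ii) to the $Y_i$ with $L=\ell+2\theta+k/T$, and use the resulting $R$ in \eqref{eq:W}.

Let $F$ be as in \eqref{eq:Transfer}. At most $k/T$ non-exceptional moduli $d_i$ have a prime factor with $\tau(p)>T$. For every other non-exceptional $i$, the factor $F_{d_i,c_i}(X_i)$ is independent of $Y_i$. Thus $\E[F\mid Y_1,\dots,Y_k]$ depends on at most $L$ of the $Y_i$, and so $\E[RF]=\E F$. Hence $W$ is $(D,\ell)$-equidistributed. By \eqref{eq:Witness}, every $\m$ in its support has
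\[
\sum_i\omega(m_i)\ge(k-L-8gk-12)\big(\log K-(\log K)^{2/3}\big).
\]
The right side is $(k-\ell)\log K-O(k(\log K)^{2/3})$. \qed

\section{An inequality for signed sieve weights}
In this section and the next we work in the model of Section 4, with arbitrary parameters. We begin with the interpolation problem for one variable.

\begin{lmm}\label{lmm:Pick}
Let $Y$ be a random variable in $\{0,1\}$ and let $0<b<1$. Suppose that $\phi:\{0,1\}\to\mathbb C$ satisfies
\begin{equation}\label{eq:Pick}
|\phi|<\frac1b,\qquad \E\,\frac{b(|\phi(Y)|-1)}{1-b^2|\phi(Y)|}\le0.
\end{equation}
Then there are functions $f_0,f_1$, holomorphic near the closed unit disc and bounded by $1$ on it, such that $f_v(b)=b\phi(v)$ and $\E f_Y(0)=0$.
\end{lmm}
\begin{proof}
Fix $v$ and put $w=b\phi(v)$, so that $|w|<1$. For $|c|\le1$ consider
\[
f(\zeta)=\frac{w+cM(\zeta)}{1+\bar wcM(\zeta)},\qquad M(\zeta)=\frac{b-\zeta}{1-b\zeta}.
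\]
This function is holomorphic near the closed disc, is bounded by $1$ on it, and has $f(b)=w$.

As $c$ varies, $f(0)=(w+cb)/(1+\bar wcb)$ fills a closed disc, with centre $z_v$ and radius $\varrho_v$, say. This disc has a diameter on a line through $0$ and $w$. The endpoints of the diameter have signed coordinates
\[
\frac{|w|-b}{1-b|w|}\qquad\text{and}\qquad\frac{|w|+b}{1+b|w|}.
\]
The second is at least the absolute value of the first, so $|z_v|-\varrho_v$ equals the first.

The possible values of $\E f_Y(0)$ fill the disc with centre $\E z_Y$ and radius $\E\varrho_Y$. By \eqref{eq:Pick} we have $|\E z_Y|\le\E|z_Y|\le\E\varrho_Y$, so this disc contains $0$.
\end{proof}

\begin{lmm}\label{lmm:Main}
Let $y>0$. For each $j$, let $\phi_j$ satisfy \eqref{eq:Pick} with $Y=X_{1j}$ and $b=e^{-yt_j}$. Then every $F\in\cP_L$ satisfies
\begin{equation}\label{eq:Main}
\Big|\E\Big[F\prod_{i,j}\phi_j(X_{ij})\Big]\Big|\le e^{yL}\,\E|F|.
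\end{equation}
Moreover, with the convention $0^0=1$, for every $\n$ we have
\begin{equation}\label{eq:Coefficient}
\big|\E[F\mathbf 1_{\bS=\n}]\big|\prod_j|\phi_j(0)|^{k-n_j}|\phi_j(1)|^{n_j}\le e^{yL}\,\E|F|.
\end{equation}
\end{lmm}
\begin{proof}
Take $f_{j,v}$ from Lemma \ref{lmm:Pick}. For $\Re z\ge0$ put
\[
\Phi_j(z,v)=e^{zt_j}f_{j,v}(e^{-zt_j}).
\]
Then $\Phi_j(y,v)=\phi_j(v)$ and $|\Phi_j(z,v)|\le e^{t_j\Re z}$. The function $\E f_{j,X_{ij}}$ is bounded by $1$ and vanishes at $0$. The Schwarz lemma therefore gives $|\E\Phi_j(z,X_{ij})|\le1$.

Now let
\[
G(z)=e^{-zL}\,\E\Big[F\prod_{i,j}\Phi_j(z,X_{ij})\Big].
\]
If $F$ is a single monomial of length at most $L$, the expectation factorises, and the bounds above give $|G|\le1$. So for every $F\in\cP_L$ the function $G$ is bounded and continuous on $\Re z\ge0$, and holomorphic in the interior. On the imaginary axis we have $|\Phi_j|\le1$, and hence $|G|\le\E|F|$. The Phragm\'en--Lindel\"of principle gives $|G(y)|\le\E|F|$, which is \eqref{eq:Main}.

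Condition \eqref{eq:Pick} involves only $|\phi_j|$, so we may multiply $\phi_j(1)$ by any $\zeta_j$ on the unit circle. We then multiply the expectation in \eqref{eq:Main} by $\prod_j\zeta_j^{-n_j}$ and average over the $\zeta_j$. This gives \eqref{eq:Coefficient}.
\end{proof}

To check \eqref{eq:Pick}, write $b=e^{-\rho}$ and $|\phi(v)|=e^{2\sigma\rho}$ with $-\infty\le\sigma<1/2$. The fraction in \eqref{eq:Pick} becomes
\[
\Gamma(\sigma)=\frac{\sinh\sigma\rho}{\sinh(1-\sigma)\rho},\qquad \Gamma(-\infty)=-e^{-\rho}.
\]
For $u>0$ the function $(\sinh u)/u$ increases and $e^{-u}(\sinh u)/u$ decreases. Hence
\begin{equation}\label{eq:Gamma}
\Gamma(\sigma)\le\frac\sigma{1-\sigma}\quad(0\le\sigma<\tfrac12),\qquad \Gamma\Big(\frac{-\gamma}{1-\gamma}\Big)\le-\gamma e^{-\rho}\quad(0\le\gamma\le1).
\end{equation}

\section{Proof of Proposition \ref{prpstn:Delete}}
We first record the duality step.

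\begin{lmm}\label{lmm:Dual}
Let $\mathcal B$ be a set of values of $\bS$. Suppose that
\[
\sum_{\n\in\mathcal B}\big|\E[F\mathbf 1_{\bS=\n}]\big|\le\tfrac12\E|F|\qquad\text{for all }F\in\cP_L.
\]
Then some $R$ preserves $\cP_L$ and vanishes when $\bS\in\mathcal B$.
\end{lmm}
\begin{proof}
First consider those $F\in\cP_L$ which depend only on $\bS$. For these the hypothesis says that
\[
\E[|F|\mathbf 1_{\bS\in\mathcal B}]\le\E[|F|\mathbf 1_{\bS\notin\mathcal B}].
\]
So $F\mathbf 1_{\bS\notin\mathcal B}\mapsto\E[F\mathbf 1_{\bS\in\mathcal B}]$ is a well-defined linear functional of norm at most $1$ with respect to the $L^1$ norm. By the Hahn--Banach theorem it is represented by a function $h(\bS)$ with $|h|\le1$. Then $R=(1+h)\mathbf 1_{\bS\notin\mathcal B}$ satisfies $\E[RF]=\E F$ for these $F$.

For general $F\in\cP_L$ we average over permutations within each column. This produces an element of $\cP_L$ depending only on $\bS$, and changes neither $\E F$ nor $\E[RF]$.
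\end{proof}

For part (i), fix $\n$ and $y>0$. Consider one column, and write $g$, $\gamma$, $n$ and $\rho$ for $g_j$, $\gamma_j$, $n_j$ and $yt_j$. We take $\phi(v)=e^{2\sigma_v\rho}$, where
\[
\sigma_0=\frac{e^{-\rho}\gamma g}{1-g+\gamma g}<\frac12,\qquad \sigma_1=\frac{-\gamma}{1-\gamma}.
\]
By \eqref{eq:Gamma} we have $(1-g)\Gamma(\sigma_0)\le e^{-\rho}\gamma g\le-g\Gamma(\sigma_1)$, so \eqref{eq:Pick} holds.

If $\gamma>0$ then $n=kg(1-\gamma)^2$, and so $k-n\ge k(1-g+\gamma g)$. Therefore
\[
\log\big(\phi(0)^{k-n}\phi(1)^n\big)\ge2\rho kg\big(\gamma e^{-\rho}-\gamma(1-\gamma)\big)\ge2\rho kg(\gamma^2-\rho).
\]
This includes the case $\gamma=1$, where $n=0$. It is trivial when $\gamma=0$. Summing over the columns and using \eqref{eq:Coefficient}, we obtain
\[
\big|\E[F\mathbf 1_{\bS=\n}]\big|\le\exp\big(-y(E(\n)-L)+2y^2V\big)\,\E|F|.
\]
When $E(\n)>L$ we choose $y=(E(\n)-L)/(4V)$. This gives
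\begin{equation}
\big|\E[F\mathbf 1_{\bS=\n}]\big|\le\exp\Big(-\frac{(E(\n)-L)^2}{8V}\Big)\,\E|F|.
\end{equation}
If $E(\n)>L+4\sqrt{VJ\log(k+1)}$, the exponential is at most $(k+1)^{-2J}$. There are at most $(k+1)^J$ vectors $\n$, so Lemma \ref{lmm:Dual} proves (i).

For part (ii), write $g=g_1$ and take $y=\rho=1/4$. Let $\sigma_0=-2g/(1-2g)\ge-4g$ and let $0<\sigma_1<1/2$. By \eqref{eq:Gamma},
\[
g\Gamma(\sigma_1)+(1-g)\Gamma(\sigma_0)\le g-2g(1-g)e^{-1/4}<0.
\]
We apply \eqref{eq:Coefficient} and let $\sigma_1\to1/2$. This gives
\[
\big|\E[F\mathbf 1_{S_1=n}]\big|\le e^{-(n-L-8gk)/4}\,\E|F|.
\]
The sum of these exponentials over $n>L+8gk+12$ is at most $e^{-3}/(1-e^{-1/4})<1/2$. Lemma \ref{lmm:Dual} now proves (ii). \qed

\section{Proof of Proposition \ref{prpstn:Bits}}
Let $\omega_j(m)$ be the number of primes in $\mathcal Q_j$ which divide $m$. For $N<m\le2N$ we have $\omega_j(m)\le2/u_j$. Let $C_q$ be the Chebyshev polynomial of degree $q$, so that $C_q(\cos t)=\cos qt$. Put
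\[
q_j=\lceil3u_j^{-1/2}\rceil,\qquad \varepsilon_j=1-\cos(\pi/q_j)\le u_j,\qquad h_j(m)=\frac{1-C_{q_j}(1-\varepsilon_j\omega_j(m))}2.
\]
This defines a periodic function $h_j$ on all integers. On $(N,2N]$ the argument of $C_{q_j}$ lies in $[-1,1]$, so $0\le h_j\le1$ there. Also $h_j=0$ when $\omega_j=0$, and $h_j=1$ when $\omega_j=1$. Thus
\[
H_v=\prod_jh_j^{v_j}(1-h_j)^{1-v_j}
\]
satisfies (i).

The function $h_j$ is a polynomial of degree $q_j$ in the conditions $p\mid m$ with $p\in\mathcal Q_j$. By \eqref{eq:Telescope},
\[
\sum_jq_ju_{j-1}\le5\sum_ju_{j-1}^{1/2}\le25u_0^{1/4}=\frac14.
\]
So each $h_j$ and each $H_v$ is a divisor sum of length at most $N^{1/4}$, with coefficients $O_K(1)$. For $d\le N^{1/2}$, its mean over the integers $m\equiv c\pmod d$ in $(N,2N]$ therefore differs from its mean over the entire residue class by $O_K(N^{1/4}d/N)=O_K(N^{-1/4})$.

Let $g_j$ be the mean of $h_j$ over all integers. On $(N,2N]$ we have
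\[
\omega_j-\omega_j(\omega_j-1)\le h_j\le\omega_j.
\]
Mertens' theorem gives $\delta_j-\delta_j^2+o(1)\le g_j\le\delta_j+o(1)$, so $g_j$ lies in the stated range.

Now let $d\le N^{1/2}$, and let $g_j'$ be the mean of $h_j$ over the entire class $c\pmod d$. By the Chinese remainder theorem the $\omega_j$ are independent on this class, and $g_j'=g_j$ unless $d$ has a prime factor in $\mathcal Q_j$. Hence (ii) holds with
\[
F_{d,c}(v)=\prod_j\Big(\frac{g_j'}{g_j}\Big)^{v_j}\Big(\frac{1-g_j'}{1-g_j}\Big)^{1-v_j}.
\]
For $d>N^{1/2}$ we define $P(v)F_{d,c}(v)$ to be the exact mean of $H_v$ over the part of the class in $(N,2N]$. \qed

\section{Proof of Proposition \ref{prpstn:Selberg}}
We use Selberg's diagonalisation, and treat the cutoff by Fourier inversion as in \cite{Polymath}. Only the variables with $p_s\le\Delta$ are used. Put $t_s=\tau_s/\kappa\le1$. By Mertens' theorem, as $\Delta\to\infty$,
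\begin{equation}\label{eq:Mertens}
\sum_sg_st_s\varphi(\tau_s)\to\int_0^\kappa\varphi(\tau)\,d\tau
\end{equation}
for every bounded piecewise continuous $\varphi$.

Let $g_s'=x(\tau_s)g_s$ and $e_s=(g_s-X_s)/\sqrt{g_s(1-g_s)}$. Products of distinct $e_s$ are orthonormal. Put
\[
A_s=\sqrt{g_sg_s'}+\sqrt{(1-g_s)(1-g_s')},\qquad B_s=\sqrt{g_s(1-g_s')}-\sqrt{g_s'(1-g_s)}.
\]
Then $A_s^2+B_s^2=1$ and $0\le B_s\le\sqrt{g_s}$. We have $B_s^2=g_s$ for $\tau_s\le\eta$, and $B_s^2=\big((1-\sqrt{x(\tau_s)})^2+o(1)\big)g_s$ otherwise. So for large $\Delta$, \eqref{eq:Mertens} gives
\begin{equation}\label{eq:Budget}
\sum_sB_s^2t_s\le\tfrac12\cE(x)+o(1)\le\tfrac12-7\eta.
\end{equation}

Fix a smooth compactly supported function $\chi:\mathbb R\to[0,1]$, depending only on $\eta$, which equals $1$ on $[0,\frac12-4\eta]$ and vanishes beyond $\frac12-2\eta$. Writing $t_U=\sum_{s\in U}t_s$, define
\[
\lambda=\sum_U\chi(t_U)\prod_{s\in U}B_se_s\prod_{s\notin U}A_s.
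\]
This has the required support. Let $U$ be a random set which contains each $s$ independently with probability $B_s^2$. By orthonormality, $\E\lambda^2$ is the mean of $\chi(t_U)^2$. By \eqref{eq:Budget} and Markov's inequality this mean is at least $6\eta$. It therefore suffices to prove the remaining bounds before normalising $\lambda$.

Write $\chi(t)=\int\hat\chi(\xi)e^{i\xi t}\,d\xi$, where $\hat\chi$ decays rapidly. Then
\begin{equation}\label{eq:Fourier}
\lambda=\int\hat\chi(\xi)\Psi_\xi\,d\xi,\qquad \Psi_\xi=\prod_s\big(A_s+B_se^{i\xi t_s}e_s\big).
\end{equation}
The function $|\Psi_\xi|^2$ is a probability density. Under it the $X_s$ are independent, with means
\[
g_s^\xi=g_s'+2A_sB_s\sqrt{g_s(1-g_s)}\,(1-\cos\xi t_s).
\]
In particular $0\le g_s^\xi-g_s'\le\xi^2B_s\sqrt{g_s}\,t_s^2$.

If $\tau_s\le\eta$, this gives $g_s^\xi\le\xi^2g_st_s^2$. Minkowski's inequality in \eqref{eq:Fourier} then shows that $\E[\lambda^2X_s]\ll_\eta g_st_s^2$. Here $t_s\le\eta/\kappa$, so summing by \eqref{eq:Mertens} proves \eqref{eq:Small}.

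Next, by Cauchy--Schwarz, \eqref{eq:Mertens} and \eqref{eq:Budget},
\[
\sum_s(g_s^\xi-g_s')\le\xi^2\Big(\sum_sB_s^2t_s\Big)^{1/2}\Big(\sum_sg_st_s^3\Big)^{1/2}\le\xi^2\sqrt\kappa.
\]
Also $\sum_{\eta<\tau_s\le\beta}g_s'=\kappa\int_\eta^\beta x\,d\tau/\tau+o(1)$, and by monotonicity this holds uniformly in $\beta$. Let $Z$ be the expression which is squared in \eqref{eq:Variance}. Under $|\Psi_\xi|^2$ it has mean $O(1+\xi^2\sqrt\kappa)$ and variance $O_\eta(\kappa\log\kappa+\xi^2\sqrt\kappa)$. Hence
\[
\|Z\Psi_\xi\|_2\ll_\eta(1+\xi^2)\sqrt{\kappa\log\kappa},
\]
and Minkowski's inequality gives \eqref{eq:Variance}.

Finally, view each factor of $\Psi_\xi$ as a linear polynomial in $X_s$. Its constant term has modulus at most $(1-g_s)^{-1/2}$, because the factor has norm $1$. The same holds for the coefficient of $X_s$, because $B_s\le\sqrt{g_s}$. By \eqref{eq:Fourier} we get $\lambda_U\ll_\eta\prod_s(1-g_s)^{-1/2}$, and Mertens' theorem gives the stated bound. \qed

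\end{document}
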